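\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\adj}{\operatorname{adj}}

\title{On henselianity of $n$-dependent valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Chernikov and Hempel that $n$-dependent valued fields of positive characteristic are henselian. If an element of an ideal $J$ in the Jacobson radical of an $\F_p$-algebra has no Artin-Schreier root in $J$, then one Vandermonde system produces witnesses to the $n$-independence property among the powers of that element. Applying this to $\OO[X]/(f)$ gives Hensel's lemma for $f$. The proof uses no earlier theorem on dependent or $n$-dependent groups or fields. It also applies to local $\F_p$-algebras, and the same computation reproves that infinite $n$-dependent fields are Artin-Schreier closed.
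\end{abstract}

\maketitle

\section{Introduction}

A bound on the combinatorial complexity of the definable sets of a field tends to force polynomial equations to have solutions. For instance, infinite $\aleph_0$-stable fields are algebraically closed \cite{Mac}, and infinite dependent (NIP) fields of positive characteristic are Artin-Schreier closed \cite{KSW}. For valued fields the expected conclusion is Hensel's lemma. The following statement is usually called Shelah's Henselianity Conjecture.

\begin{conj}\label{conj: hens}
Every dependent valued field is henselian.
\end{conj}

Dependence is the first level of Shelah's hierarchy of \emph{$n$-dependent} theories \cite{She} (see Definition \ref{def: n-dep}, and \cite{CPT} for the general theory). Johnson proved Conjecture \ref{conj: hens} in positive characteristic \cite[Theorem 2.8]{JohA}, and Chernikov and Hempel extended his result to all levels of the hierarchy \cite[Theorem 3.1]{CH}. The purpose of this note is to give a simpler proof of their theorem (Theorem \ref{thm: main}).

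Both of these proofs start from the Artin-Schreier closedness of the field, due to Kaplan, Scanlon and Wagner \cite{KSW} for $n=1$ and to Hempel \cite{Hem} in general. They show that two definable valuations must be comparable, and then deduce henselianity by interpreting the prolongations of the valuation to a finite extension. For $n=1$, comparability follows from a connectedness argument. For general $n$, the proof in \cite{CH} combines a simultaneous chain condition for several families of subgroups, Bays' explicit form \cite[Appendix A]{CH} of an isomorphism of algebraic groups from \cite{KSW}, and a computation of the effect of that isomorphism on two valuations. For $n=1$ there is later work: Johnson treats $\F_p$-algebras in \cite{JohB} and gives an elementary proof of Artin-Schreier closedness by additive polynomials in \cite{JohC}, and Soto Moreno obtains henselianity from dependence of the existential formulas \cite{SM}. We are not aware of a second proof for $n \geq 2$.

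Our proof, in Section \ref{sec: valued}, writes down the witnesses to the $n$-independence property directly. Let $\wp(x)=x^p-x$ and let $J$ be an ideal in an $\F_p$-algebra. Frobenius acts as the identity on the group $J/\wp(J)$. Hence for $b=\sum_{j<m}x_j^{p^{m-j}}$ with $x_j \in J$ we have
\[
t^{ip^m}b\equiv\sum_{j<m}\big(t^{p^j}\big)^i x_j \pmod{\wp(J)}.
\]
To prescribe the classes of these $m$ multiples of $b$, for $i<m$, it is thus enough to solve a \emph{linear} system with a Vandermonde matrix. This shows that $\wp(J)=J$ when the structure is $n$-dependent and $J$ lies in the Jacobson radical (Proposition \ref{prop: AS}). Since this holds in any $\F_p$-algebra, it can be applied to $\OO[X]/(f)$, and Hensel's lemma for $f$ follows. No chain conditions, algebraic groups or prolongations of valuations are needed, and neither is Artin-Schreier closedness. From model theory we use only compactness.

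Several ingredients come from the work above. The study of Artin-Schreier roots in the intersection $J$ of two maximal ideals goes back to \cite{JohA}. The subgroups $y_1\cdots y_n\,\wp(K)$ and $y_1\cdots y_n\,\wp(J)$ are those of \cite{Hem} and \cite{CH}, and Boissonneau \cite{Boi} singled out the corresponding formula as a witness to the $n$-independence property in fields with an Artin-Schreier extension. Our Vandermonde matrix is the transposed Moore matrix of $1,t,\ldots,t^{m-1}$, and Moore matrices were brought to this subject by Bays. Finite free algebras are used to prove henselianity in \cite{JohB}, through the classical link with lifting idempotents. The contribution here is Lemma \ref{lem: interpolation}, which replaces the group-theoretic and valuation-theoretic parts of the earlier arguments.

Section \ref{sec: prelim} fixes the definitions. In Section \ref{sec: further}, which is not needed for the main theorem, we apply the same argument to local rings, to Artin-Schreier closedness, and to type-definable fields.

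\section{Preliminaries}\label{sec: prelim}

\subsection{Notation}
Rings are commutative with $1$, and $p$ is a prime. We write $[\ell]:=\{0,\ldots,\ell-1\}$. In an $\F_p$-algebra the map $\wp(x):=x^p-x$ is additive, so $\wp(J)$ is an additive subgroup of $J$ for every ideal $J$. A valued field $(K,\OO)$ is viewed as a structure in the language of rings with a predicate for the valuation ring $\OO$, and $\m$ denotes the maximal ideal of $\OO$. Definable sets may involve parameters, and variables may be finite tuples.

\subsection{$N$-dependent formulas}

\begin{defn}\label{def: n-dep}
Let $n\geq1$. A formula $\varphi(x;y_1,\ldots,y_n)$ has the \emph{$n$-independence property} in a theory $T$ if some model of $T$ contains tuples $a_{k,i}$ ($1\leq k\leq n$, $i\in\omega$) and $b_S$ ($S\subseteq\omega^n$) such that
\begin{equation}\label{eq: IP}
\models\varphi(b_S;a_{1,i_1},\ldots,a_{n,i_n})\iff(i_1,\ldots,i_n)\in S.
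\end{equation}
A structure is \emph{$n$-dependent} if no formula has this property in its theory.
\end{defn}

\begin{remark}\label{rem: finite}
Let $\varphi$ be a formula with parameters in $\M$. Suppose that for every $\ell\geq1$ there are tuples $a_{k,i}$ ($1\leq k\leq n$, $i<\ell$) and $b_S$ ($S\subseteq[\ell]^n$) in $\M$ satisfying \eqref{eq: IP} on $[\ell]^n$. Then $\M$ is not $n$-dependent: append the parameters to each $b_S$ and apply compactness.
\end{remark}

\subsection{Henselian valuations}
We use henselianity in the following standard form, which is also the definition of a henselian local ring.

\begin{fact}[{see \cite[Theorem 4.1.3]{EP}}]\label{fac: hensel}
A valued field $(K,\OO)$ is henselian if and only if, for all monic $f\in\OO[X]$ and $a\in\OO$ with $f(a)\in\m$ and $f'(a)\notin\m$, the polynomial $f$ has a root in $a+\m$.
\end{fact}

\section{$N$-dependent valued fields}\label{sec: valued}

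In this section we prove the following.

\begin{theorem}[Chernikov and Hempel]\label{thm: main}
Let $(K,\OO)$ be a valued field of characteristic $p>0$ which is $n$-dependent for some $n\geq1$. Then $(K,\OO)$ is henselian.
\end{theorem}

The hypothesis of $n$-dependence enters only through the next proposition.

\begin{prop}\label{prop: AS}
Let $R$ be an $\F_p$-algebra and $J$ an ideal of $R$ with $1+J\subseteq R^\times$. If $R$ and $J$ are definable in an $n$-dependent structure, then $\wp(J)=J$.
\end{prop}

We first deduce the theorem. The proposition is proved in Section \ref{sec: proof of prop}, from the lemma in Section \ref{sec: vandermonde}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $f$ and $a$ be as in Fact \ref{fac: hensel}. After a translation, $a=0$. By Gauss's lemma the monic irreducible factors of $f$ over $K$ lie in $\OO[X]$, and one of them has $0$ as a simple root modulo $\m$. So we may assume that $f$ is irreducible over $K$. It suffices to show that its degree $d$ is $1$, since then $-f(0)\in\m$ is a root.

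Let $\xi$ be a root of $f$ in an algebraic closure of $K$, and put
\[
R:=\OO[\xi]=\bigoplus_{i<d}\OO\xi^i,\qquad J:=\m R=\bigoplus_{i<d}\m\xi^i.
\]
In these coordinates $R$ and $J$ are definable in $(K,\OO)$, with the coefficients of $f$ as parameters. For $z\in J$, the matrix of multiplication by $1+z$ is the identity modulo $\m$, hence is invertible over $\OO$. Thus $1+J\subseteq R^\times$, and Proposition \ref{prop: AS} gives $\wp(J)=J$.

As $f'(0)$ is a unit, we can write $f=f(0)+f'(0)Xg(X)$, where $g\in\OO[X]$ has degree $d-1$, constant term $1$, and leading coefficient $f'(0)^{-1}$. Let $w:=g(\xi)$. Then
\[
\xi w=-f(0)/f'(0)\in J\qquad\text{and}\qquad w-1\in\xi R,
\]
so $w^2\equiv w\pmod J$, and therefore $\wp(w)\in J$. Choose $z\in J$ with $\wp(z)=\wp(w)$. Then $w-z$ is a root of $X^p-X$ in the field $K(\xi)$, so $w\in\F_p+J$. In particular the coefficient of $\xi^i$ in $w$ lies in $\m$ whenever $1\leq i<d$. But the coefficient of $\xi^{d-1}$ is the unit $f'(0)^{-1}$. Hence $d=1$.
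\end{proof}

\subsection{A Vandermonde system}\label{sec: vandermonde}

\begin{lemma}\label{lem: interpolation}
Let $R$ be an $\F_p$-algebra and $J$ an ideal of $R$ with $1+J\subseteq R^\times$. For any $t\in J$, $m\geq1$ and $\varepsilon_0,\ldots,\varepsilon_{m-1}\in\{0,1\}$ there is $b\in J$ such that
\[
t^{ip^m}b\equiv\varepsilon_it\pmod{\wp(J)}\qquad\text{for all }i<m.
\]
\end{lemma}

\begin{proof}
The Vandermonde matrix $V:=\big(t^{ip^j}\big)_{i,j<m}$ has determinant
\[
\det V=\prod_{j<k<m}\big(t^{p^k}-t^{p^j}\big)=\prod_{j<k<m}t^{p^j}\big(t^{p^k-p^j}-1\big).
\]
Each factor $t^{p^k-p^j}-1$ is a unit, so $\det V$ is a unit times $t^N$ for some $N\geq0$. Choose $r$ with $p^r>N$. Then $t^{p^r}=s\det V$ for some $s\in J$. Since $V\adj(V)=(\det V)I$, the entries $x_0,\ldots,x_{m-1}\in J$ of the column $s\adj(V)(\varepsilon_i)_{i<m}$ satisfy
\[
\sum_{j<m}t^{ip^j}x_j=\varepsilon_it^{p^r}\qquad\text{for all }i<m.
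\]
Put $b:=\sum_{j<m}x_j^{p^{m-j}}$. For $z\in J$ we have $z\equiv z^p\equiv z^{p^2}\equiv\cdots$ modulo $\wp(J)$. Hence, modulo $\wp(J)$,
\begin{equation}\label{eq: key}
t^{ip^m}b=\sum_{j<m}\big(t^{ip^j}x_j\big)^{p^{m-j}}\equiv\sum_{j<m}t^{ip^j}x_j,
\end{equation}
and the last sum is $\varepsilon_it^{p^r}\equiv\varepsilon_it$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: AS}}\label{sec: proof of prop}
Suppose that there is some $t\in J\setminus\wp(J)$. We apply Remark \ref{rem: finite} to the formula
\[
\varphi(x;y_1,\ldots,y_n):=\exists z\in J\ \big(xy_1\cdots y_n=z^p-z\big).
\]
Fix $\ell\geq1$ and let $m:=\ell^n$. Expansion in base $\ell$ gives a bijection $\nu\colon[\ell]^n\to[m]$, namely $\nu(\bar\imath):=\sum_{k=1}^n i_k\ell^{k-1}$ for $\bar\imath=(i_1,\ldots,i_n)$. Put
\[
a_{k,i}:=t^{i\ell^{k-1}p^m},\qquad\text{so that}\qquad a_{1,i_1}\cdots a_{n,i_n}=t^{\nu(\bar\imath)p^m}.
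\]
Given $S\subseteq[\ell]^n$, let $b_S$ be the element provided by Lemma \ref{lem: interpolation} for the choice $\varepsilon_i=0$ if $i\in\nu(S)$ and $\varepsilon_i=1$ otherwise. Then
\[
b_S\,a_{1,i_1}\cdots a_{n,i_n}\in
\begin{cases}
\wp(J)&\text{if }\bar\imath\in S,\\
t+\wp(J)&\text{if }\bar\imath\notin S.
\end{cases}
\]
These two cosets are disjoint, so \eqref{eq: IP} holds on $[\ell]^n$. As $\ell$ was arbitrary, this contradicts $n$-dependence. The proposition, and with it Theorem \ref{thm: main}, is proved. \qed

\begin{remark}
For two valuation rings $\OO_1,\OO_2$ of a field, the choice $R=\OO_1\cap\OO_2$ and $J=\m_1\cap\m_2$ in Proposition \ref{prop: AS} recovers \cite[Proposition 3.5]{CH}, the main step of the original proof.
\end{remark}

\section{Local rings, Artin-Schreier extensions and type-definable fields}\label{sec: further}

Theorem \ref{thm: main} extends from valuation rings to all local rings of characteristic $p$. For $n=1$ this is due to Johnson \cite{JohB}.

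\begin{cor}\label{cor: local}
Every $n$-dependent local $\F_p$-algebra $\OO$ is henselian.
\end{cor}

\begin{proof}
The maximal ideal $\m$ is the set of non-units, so it is definable. Let $f\in\OO[X]$ be monic of degree $d$, with $f(0)\in\m$ and $f'(0)\notin\m$. Let $R:=\OO[X]/(f)$, let $\xi$ be the class of $X$, and let $J:=\m R$. Define $w$ and $z$ as in the proof of Theorem \ref{thm: main}; their construction does not use that $R$ is a domain. Since $(w-z)^p=w-z$, the element $e:=(w-z)^{p-1}$ is idempotent, and $e\equiv w\pmod J$.

It follows that $\xi e\in J$, hence $\xi e=\xi e^2\in\m eR$. So $eR=\OO e+\m eR$, and Nakayama's lemma gives $eR=\OO e$. Therefore $\xi e=\alpha e$ for some $\alpha\in\m$, and $f(\alpha)e=f(\xi)e=0$. The coefficient of $\xi^{d-1}$ in $e$ is a unit, as it is in $w$. Thus $f(\alpha)=0$.
\end{proof}

The congruence \eqref{eq: key} also proves the theorem from which the earlier arguments start.

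\begin{cor}[\cite{KSW} for $n=1$, \cite{Hem} in general]\label{cor: KSW}
If $K$ is an infinite $n$-dependent field of characteristic $p$, then $\wp(K)=K$.
\end{cor}

\begin{proof}
Suppose that $c\in K\setminus\wp(K)$. Given $m$, choose $t\in K$ such that $t,t^p,\ldots,t^{p^{m-1}}$ are distinct; this excludes only finitely many $t$. The matrix $V$ is then invertible, so for any $\varepsilon_i\in\{0,1\}$ the system $\sum_{j<m}t^{ip^j}x_j=\varepsilon_ic$ ($i<m$) has a solution in $K$. By \eqref{eq: key}, the element $b:=\sum_{j<m}x_j^{p^{m-j}}$ satisfies $t^{ip^m}b\equiv\varepsilon_ic\pmod{\wp(K)}$ for all $i<m$. Now argue as in Section \ref{sec: proof of prop}, with the cosets $\wp(K)$ and $c+\wp(K)$.
\end{proof}

\begin{remark}
Only two cosets occur in Section \ref{sec: proof of prop}, so Proposition \ref{prop: AS} remains true when $R$, its operations and $J$ are type-definable in a monster model of an $n$-dependent theory. Indeed, the conditions $xy_1\cdots y_n\in\wp(J)$ and $xy_1\cdots y_n\in t+\wp(J)$ then define disjoint type-definable subsets of $R^{n+1}$. By compactness some formula separates them, and it can be used in place of $\varphi$. Hence Theorem \ref{thm: main} holds whenever $K$, $\OO$ and $\m$ are type-definable in such a model, and in the same way Corollary \ref{cor: KSW} holds for type-definable $K$. For $n=1$, see \cite{SM} and \cite{JohC} respectively.
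\end{remark}

\end{document}
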